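\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal Stability Of The Structural Characterization Of A Unital Quantum
Operation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fixed states of a unital quantum operation are determined by the
simultaneous block diagonalization of its Kraus operators.
We extend this structural theorem to approximately fixed operators, with an
error bound that is optimal up to a universal constant.
In particular, suppose that a unital operation moves a $d$-dimensional state by
at most $\epsilon$ in trace distance.
Then changing the state and the operation by at most $2(d^2\epsilon)^{1/3}$, in
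trace and diamond distance respectively, produces an exact fixed state of a
unital operation.
We prove a matching lower bound for every $d$ and $\epsilon$, and the same law
for mixtures of unitaries.
The best earlier bounds were $7d^{5/3}\epsilon^{1/6}$ and $7d^2\epsilon^{1/5}$,
respectively.
Two Kraus operators already force the full dimension dependence up to a
logarithm, whereas a single Kraus operator admits the dimension-free bound
$\text{O}(\sqrt{\epsilon\ln(5/\epsilon)})$.
Finally, we obtain optimal stability bounds for the preservation of the
statistics of projective measurements and of general two-outcome measurements.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

Noise on a quantum system with Hilbert space ${\mathcal H}$ is described by a
quantum operation $\phi(\cdot)=\sum_i A_i\cdot A_i^\dag$, whose Kraus operators
satisfy $\sum_i A_i^\dag A_i=I$.
The operation is unital if $\phi(I)=I$.
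Throughout this paper, $2\le d=\dim{\mathcal H}<\infty$.
Following Lee, Fung and Chau~\cite{LFC}, we say that $\phi$ fixes a subspace
${\mathcal S}$ if it maps states supported in ${\mathcal S}$ to states
supported in ${\mathcal S}$.
We call $\phi$ irreducible if it fixes no subspace other than $\{0\}$ and
${\mathcal H}$.
Building on Kribs~\cite{Kribs} and Arias \emph{et al.}~\cite{Arias}, Lee
\emph{et al.} proved that a unital $\phi$ splits ${\mathcal H}$ into mutually
orthogonal irreducible invariant subspaces, with respect to which all the
$A_i$'s are block diagonal.
Every fixed state, and every measurement operator whose statistics is
preserved, is a combination of the projectors of such a decomposition.
The exact theory is by now well understood for non-unital operations too, and
to a large extent in infinite dimensions~\cite{BK,BN,CP,CJ}.

These results assume an exact equality, which no experiment can certify.
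It is therefore natural to ask what remains true if $\phi(\rho)$ is only within
trace distance $\epsilon$ of $\rho$.
Perturbation bounds such as those of Szehr and Wolf~\cite{SW} involve the
spectral gap of $\phi$, and this gap can be arbitrarily small.
Salzmann, Bergh and Datta~\cite{SBD} observed that in general both the state
and the operation have to be changed.
They asked for the smallest change, in trace distance and diamond distance,
that yields an exact fixed point equation within a given class of operations.
For the class of all operations they found the optimal order $\sqrt\epsilon$.
That construction does not preserve unitality, so it gives no block
decomposition.
For unital operations, mixtures of unitaries and unitary operations, they
proved the upper bounds in the table below.
To our knowledge these are the best bounds available for the problem.
\begin{center}
\begin{tabular}{l|c|c|c}
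 Class & Ref.~\cite{SBD} & Upper bound here & Lower bound here \\ \hline
 unital & $7d^{5/3}\epsilon^{1/6}$ & $2(d^2\epsilon)^{1/3}$ &
  $\frac{1}{24}\min\{1,(d^2\epsilon)^{1/3}\}$ \\
 mixtures of unitaries & $7d^{2}\epsilon^{1/5}$ & $2(d^2\epsilon)^{1/3}$ &
  $\frac{1}{24}\min\{1,(d^2\epsilon)^{1/3}\}$ \\
 unitary & $4d^{5/4}\epsilon^{1/2}$ &
  $\frac43\sqrt{\epsilon\ln\min\{5/\epsilon,9d\}}$ & $\frac15\sqrt\epsilon$
\end{tabular}
\end{center}

The unitary case is a problem about almost commuting matrices.
Lin's theorem and its quantitative form~\cite{Lin,KS} measure both matrices in
the operator norm, and passing to the trace norm costs a factor of $d$.
Del Vecchio \emph{et al.}~\cite{DFPR} treated a state that almost commutes with
an observable, with an error that depends on the tail of the spectrum of the
state.

In Sec.~\ref{Sec:structure} we prove a stable version of the structural
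theorem of Lee \emph{et al.}
An approximately fixed Hermitian operator determines a direct sum decomposition
of ${\mathcal H}$ that is fixed exactly by a nearby unital operation, and the
operator is nearly a scalar on each summand.
We find the optimal trade-off between these two errors.
The exact theorem is the case of zero error.
As in Ref.~\cite{SBD}, the decomposition comes from clustering eigenvalues.
The improvement comes from an estimate for the flow across a spectral gap that
is linear in $\epsilon$, together with a way of cutting all the gaps at once
whose cost does not grow with their number.
We then examine the role of the number of Kraus operators.
Pisier's separated quantum expanders~\cite{Pisier} show that two Kraus operators
are nearly as bad as arbitrarily many, while for one Kraus operator the
dimension can be removed altogether.

In Sec.~\ref{Sec:applications} we deduce the bounds in the table and the
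corresponding results on measurement statistics.
Sec.~\ref{Sec:discussions} lists the questions that we leave unanswered.

\section{Stable Structural Characterization Of Unital Quantum Operations}
\label{Sec:structure}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace
and Hilbert--Schmidt norms.
Distances are $D(X,Y)=\frac12\|X-Y\|_1$ for operators and
$D(\phi,\psi)=\frac12\|\phi-\psi\|_\diamond$ for maps.
The adjoint of $\phi$ is $\phi^\dag(\cdot)=\sum_iA_i^\dag\cdot A_i$, and
$P^\perp=I-P$ for a projector $P$.
We first recall the exact theory.

\begin{theorem}[Refs.~\cite{Kribs,Arias,LFC}]\label{Thrm:exact}
A unital operation $\phi$ obeys $\phi(Z)=Z$ if and only if $Z$ commutes with
all its Kraus operators.
It fixes a subspace if and only if $\phi(P)=P$ for the projector $P$ onto that
subspace.
\end{theorem}

For Hermitian $Z$, it follows that $\phi(Z)=Z$ is equivalent to
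$\phi^\dag(Z)=Z$, and that this property passes to the spectral projectors of
$Z$.
Hence the only Hermitian operators fixed by an irreducible unital operation, or
by its adjoint, are multiples of $I$.

To a completely positive map $\phi$ we associate the operator
$V=\sum_iA_i\otimes|i\rangle$, which is an isometry when $\phi$ preserves the
trace.
If $V$ and $V'$ are contractions associated with $\phi$ and $\phi'$, then the
identity $VZV^\dag-V'ZV'^\dag=(V-V')ZV^\dag+V'Z(V-V')^\dag$ gives the standard
bound
\begin{equation}
 D(\phi,\phi')\le\|V-V'\| . \label{E:Stinespring}
\end{equation}

Our first lemma turns a nearly block diagonal operation into an exactly block
diagonal one without losing unitality.

\begin{lemma}\label{Lem:rounding}
Let $\phi$ be a unital operation and let $Q_1,\dots,Q_n$ be mutually orthogonal
projectors with sum $I$.
Put
\begin{equation}
 V'=\sum_j(Q_j\otimes I)VQ_j , \qquad
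 \mu=\max_j\|Q_j\phi^\dag(Q_j^\perp)Q_j\| .
\end{equation}
Then there is a unital operation $\psi$ with $\psi(Q_j)=Q_j$ for all $j$ and
$D(\phi,\psi)\le\|V-V'\|+\sqrt\mu$.
If $\phi$ is a mixture of unitaries, then $\psi$ can be chosen to be a mixture
of unitaries with the same weights.
\end{lemma}

\begin{proof}
The map $\phi'$ associated with $V'$ has Kraus operators $\sum_jQ_jA_iQ_j$.
Consider the positive operators
\begin{equation}
 \Lambda_j=Q_j\phi^\dag(Q_j^\perp)Q_j=Q_j-\phi'^\dag(Q_j) , \qquad
 \Lambda'_j=Q_j\phi(Q_j^\perp)Q_j=Q_j-\phi'(Q_j) .
\end{equation}
Both have trace $\Tr Q_j-\Tr[Q_j\phi(Q_j)]$.
Define $\chi(Z)=\sum_j\Tr(\Lambda_jZ)\Lambda'_j/\Tr\Lambda'_j$, omitting the
terms with $\Lambda'_j=0$.
The map $\psi=\phi'+\chi$ is completely positive.
It preserves the trace since $\chi^\dag(I)=\sum_j\Lambda_j=I-\phi'^\dag(I)$.
It also satisfies $\psi(Q_j)=\phi'(Q_j)+\Lambda'_j=Q_j$, so it is unital.
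As $\|\chi\|_\diamond=\|\chi^\dag(I)\|=\mu\le1$, the claimed bound follows from
Eq.~\eqref{E:Stinespring}.

Now let $A_i=\sqrt{p_i}\,U_i$ with $U_i$ unitary.
The contraction $U'_i=\sum_jQ_jU_iQ_j$ has a polar decomposition $W_i|U'_i|$ in
which $W_i$ is a block diagonal unitary.
Then
\begin{equation}
 \sum_ip_i(W_i-U'_i)^\dag(W_i-U'_i)=\sum_ip_i(I-|U'_i|)^2
 \le\sum_ip_i(I-|U'_i|^2)=\sum_j\Lambda_j\le\mu I .
\end{equation}
So the isometry of $\psi(\cdot)=\sum_ip_iW_i\cdot W_i^\dag$ is within
$\sqrt\mu$ of $V'$, and Eq.~\eqref{E:Stinespring} applies again.
\end{proof}

For a Hermitian operator $X$, define its defect by
\begin{equation}
 \epsilon_\phi(X)=\min\{D(\phi(X),X),\,D(\phi^\dag(X),X)\} .
\end{equation}
Taking the minimum lets us treat states and observables together.
The next lemma is the key estimate.
Its bounds involve neither $d$ nor the number of blocks.

\begin{lemma}\label{Lem:flow}
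In Lemma~\ref{Lem:rounding}, suppose that the $Q_j$'s are nonzero spectral
projectors of a Hermitian operator $X$.
Suppose also that, for each $j<n$, every eigenvalue belonging to $Q_j$ exceeds
every eigenvalue belonging to $Q_{j+1}$ by at least $\gamma>0$.
Then, with $\delta=\epsilon_\phi(X)/\gamma$,
\begin{equation}
 \mu\le2\delta , \qquad \|V-V'\|\le2\zeta(3/2)\sqrt\delta ,
\end{equation}
where $\zeta(3/2)=\sum_{p\ge1}p^{-3/2}<2.62$.
\end{lemma}

\begin{proof}
Let $b_{jk}=\Tr[Q_j\phi(Q_k)]=\|(Q_j\otimes I)VQ_k\|_2^2$.
Let $B$ be the $n\times n$ matrix with off-diagonal entries $\sqrt{b_{jk}}$ and
zero diagonal.
Each block of $V-V'$ has norm at most the corresponding entry of $B$, and
$\|\Lambda_k\|\le\Tr\Lambda_k$.
Therefore
\begin{equation}
 \|V-V'\|\le\|B\| , \qquad
 \mu\le\max_k\sum_{j\ne k}b_{jk}=\max_k\sum_{j\ne k}b_{kj} .
 \label{E:scalar}
\end{equation}
Replacing $\phi$ by $\phi^\dag$ transposes $(b_{jk})$ and leaves both upper
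bounds unchanged.
In estimating them we may thus assume that $\epsilon_\phi(X)=D(\phi(X),X)$.

Fix $1\le m<n$ and put $P=Q_1+\dots+Q_m$.
Let $t$ lie in the closed gap between the eigenvalues of $Q_{m+1}$ and those of
$Q_m$.
Then $X-tI=X_+-X_-$, where $X_+=P(X-tI)$ and $X_-=P^\perp(tI-X)$ are positive.
Since $X-\phi(X)$ is traceless and $\phi$ is unital and trace-preserving,
\begin{equation}
 \epsilon_\phi(X)\ge\Tr[P(X-\phi(X))]
 =\Tr[P^\perp\phi(X_+)]+\Tr[P\phi(X_-)] . \label{E:flow}
\end{equation}
Both terms on the right are non-negative.
If $t$ is the lower end of the gap, then
$X_+\ge\gamma\sum_{k\le m}(m+1-k)Q_k$.
If $t$ is the upper end, then $X_-\ge\gamma\sum_{k>m}(k-m)Q_k$.
Hence, for every $m$,
\begin{equation}
 \sum_{j,k:\,k\le m<j}(m+1-k)\,b_{jk}\le\delta , \qquad
 \sum_{j,k:\,j\le m<k}(k-m)\,b_{jk}\le\delta . \label{E:cuts}
\end{equation}
The first inequality with $m=k$ and the second with $m=k-1$ give
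$\sum_{j\ne k}b_{jk}\le2\delta$.
This proves the bound on $\mu$.

To bound $\|B\|$, take unit vectors $x$ and $z$ with non-negative entries.
A pair $k<j$ satisfies $k\le m<j$ for exactly $j-k$ values of $m$.
For these values, $p=m+1-k$ and $q=j-m$ are both at most $j-k$, so
$p(j-k)^2\ge(pq)^{3/2}$.
Eq.~\eqref{E:cuts} and two uses of the Cauchy--Schwarz inequality give
\begin{align}
 \sum_{k<j}\sqrt{b_{jk}}\,z_jx_k
 &=\sum_m\ \sum_{j,k:\,k\le m<j}\sqrt{p\,b_{jk}}\ \frac{z_jx_k}{\sqrt p\,(j-k)}
 \nonumber\\
 &\le\sqrt\delta\sum_m\Big[\sum_{k\le m}\frac{x_k^2}{(m+1-k)^{3/2}}\Big]^{1/2}
 \Big[\sum_{j>m}\frac{z_j^2}{(j-m)^{3/2}}\Big]^{1/2}
 \le\zeta(3/2)\sqrt\delta .
\end{align}
Reversing the order of the indices turns the second inequality in
Eq.~\eqref{E:cuts} into the first.
So the sum over $k>j$ obeys the same bound, and $\|B\|\le2\zeta(3/2)\sqrt\delta$.
\end{proof}

\begin{remark}
Comparing a function with the flow across its level sets is a familiar idea
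from Cheeger-type inequalities; see Ref.~\cite{LS} for Markov chains and
Ref.~\cite{Hastings} for unital operations.
Here the diamond distance requires control of every input state, and the
weights in Eq.~\eqref{E:cuts} are what provide it.
\end{remark}

For the lower bounds we need tests that every nearly reducible operation
passes.

\begin{lemma}\label{Lem:tests}
Let $\phi$ and $\psi$ be unital operations with $D(\phi,\psi)\le\eta$, and let
$P$ be a projector with $\psi(P)=P$.
Then
\begin{equation}
 \|\phi^\dag(P)-P\|\le\eta , \qquad
 \|\phi(PZ)-P\phi(Z)\|_1\le4\eta\|Z\|_1 . \label{E:tests}
\end{equation}
In the second inequality, $Z$ may act on ${\mathcal H}$ together with an
ancilla on which $\phi$ and $P$ act trivially.
\end{lemma}

\begin{proof}
By Theorem~\ref{Thrm:exact}, $\psi^\dag(P)=P$ and $\psi(PZ)=P\psi(Z)$.
So the two operators in Eq.~\eqref{E:tests} equal
$(\phi-\psi)^\dag(P-I/2)$ and $(\phi-\psi)(PZ)-P(\phi-\psi)(Z)$.
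Now use $\|\phi-\psi\|_\diamond\le2\eta$.
\end{proof}

Our examples are slow walks on a ring.
For $n\ge2$, let $\{|x\rangle\colon x\in{\mathbb Z}_n\}$ be the standard basis
of ${\mathbb C}^n$, and let $0<\theta\le1$.
Define $T|x\rangle=|x+1\rangle$, $\Omega|x\rangle=e^{2\pi ix/n}|x\rangle$ and
\begin{equation}
 G=\tfrac12(T+T^\dag) , \qquad C=\tfrac12(\Omega+\Omega^\dag) , \qquad
 R=e^{i\theta G} .
\end{equation}
Then $\Tr C=0$, $\|C\|=1$, and for every real $y$,
\begin{equation}
 \|C-yI\|_1\ge\Tr[C(C-yI)]=\Tr C^2\ge n/2 . \label{E:C_far}
\end{equation}
The operator $H=G-\Omega G\Omega^\dag$ commutes with $G$ and has norm at most
$2\pi/n$.
Since $[G,\Omega]=H\Omega$, we have $[G,[G,\Omega]]=H^2\Omega$.
This and Taylor's formula give
\begin{equation}
 \|[G,[G,C]]\|\le\frac{4\pi^2}{n^2} , \qquad
 \big\|R^{\pm1}ZR^{\mp1}-Z\mp i\theta[G,Z]\big\|
 \le\frac{\theta^2}{2}\|[G,[G,Z]]\| . \label{E:Taylor}
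\end{equation}

\begin{lemma}\label{Lem:ring}
Take $n=d$ and consider the mixture of unitaries
\begin{equation}
 \phi_\theta(Z)=\frac1d\sum_{l=1}^{d}R\Omega^lZ\Omega^{-l}R^\dag
 =\sum_x\langle x|Z|x\rangle\,R|x\rangle\langle x|R^\dag .
\end{equation}
With $\tilde C=RCR^\dag$, both $\|\phi_\theta(\tilde C)-\tilde C\|$ and
$\|\phi_\theta^\dag(C)-C\|$ are at most $2\pi^2\theta^2/d^2$.
Moreover, every unital operation $\psi$ with $D(\phi_\theta,\psi)\le\theta/16$
is irreducible.
\end{lemma}

\begin{proof}
The two norms are those of the diagonal parts of $R^{\pm1}CR^{\mp1}-C$.
As $[G,C]$ has zero diagonal, the first claim follows from
Eq.~\eqref{E:Taylor}.

For the second claim, let $\eta=\theta/16$, let $P$ be a projector fixed by
$\psi$, and put $p_x=\langle x|P|x\rangle$.
The operator $\phi_\theta^\dag(P)$ is diagonal and lies within $\eta$ of $P$ by
Lemma~\ref{Lem:tests}.
So the component of $P|y\rangle$ orthogonal to $|y\rangle$ satisfies
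\begin{equation}
 \sqrt{p_y(1-p_y)}=\|(P-p_y)|y\rangle\|\le\eta\le\tfrac1{16} .
\end{equation}
In particular, each $p_y$ is within $1/128$ of $0$ or $1$.
The second test of Lemma~\ref{Lem:tests}, with $Z=|x\rangle\langle x|$, gives
$\|(P-p_x)R|x\rangle\|\le4\eta$.
Subtracting the matrix elements $\langle y|(P-p_x)R|x\rangle$ and
$\langle y|(P-p_y)R|x\rangle$, we get
\begin{equation}
 |p_y-p_x|\,|\langle y|R|x\rangle|\le5\eta .
\end{equation}
Because $G$ is real,
$|\langle x+1|R|x\rangle|\ge\langle x+1|\sin(\theta G)|x\rangle
\ge\theta/2-\theta^3/6\ge\theta/3$.
Thus $|p_{x+1}-p_x|\le15/16$, and so the $p_x$'s are either all near $0$ or all
near $1$.
Replacing $P$ by $P^\perp$ if necessary, assume the former.
Then $\|P\|\le\eta+\|\phi_\theta^\dag(P)\|\le2\eta+\max_xp_x<1$, which forces
$P=0$.
\end{proof}

We can now state the main result.

\begin{theorem}[Stable structural theorem for unital quantum operations]
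\label{Thrm:main}
(a)~Let $\phi$ be a unital operation, $X$ a Hermitian operator and $\eta>0$.
There are a decomposition ${\mathcal H}=\bigoplus_j{\mathcal S}_j$ into spectral
subspaces of $X$, with projectors $Q_j$, and a unital operation $\psi$ with
$D(\phi,\psi)\le\eta$ whose Kraus operators are block diagonal with respect to
this decomposition.
Furthermore, the operator $Y=\sum_jQ_j\Tr(Q_jX)/\Tr Q_j$, which is fixed by
$\psi$ and $\psi^\dag$, obeys
\begin{equation}
 \|X-Y\|\le\frac{24\,d\,\epsilon_\phi(X)}{\eta^2} , \qquad
 D(X,Y)\le\frac{8\,d^2\epsilon_\phi(X)}{\eta^2} . \label{E:main}
\end{equation}
If $\phi$ is a mixture of unitaries, then $\psi$ can be chosen to be a mixture
of unitaries with the same weights.

\noindent(b)~Both bounds are optimal up to a universal factor.
For every $d\ge2$ and $0<\eta\le1/16$, there are a mixture of unitaries $\phi$
and a Hermitian $X$ with $\epsilon_\phi(X)>0$ such that
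\begin{equation}
 \frac d2\,\|X-Y\|\ge D(X,Y)\ge\frac{d^2\epsilon_\phi(X)}{(32\pi)^2\eta^2}
\end{equation}
for every Hermitian $Y$ that is fixed by some unital operation $\psi$ with
$D(\phi,\psi)\le\eta$.
\end{theorem}

\begin{proof}
If $\epsilon_\phi(X)=0$, let the ${\mathcal S}_j$'s be the eigenspaces of $X$.
Lemma~\ref{Lem:flow} gives $V=V'$, so $\psi=\phi$ and $Y=X$ will do.

Otherwise, put $\gamma=48\epsilon_\phi(X)/\eta^2$.
List the eigenvalues of $X$ in decreasing order, and cut the list wherever two
consecutive entries differ by at least $\gamma$.
The resulting clusters define the $Q_j$'s.
Lemma~\ref{Lem:flow} applies with $\delta=\eta^2/48$, and
Lemma~\ref{Lem:rounding} yields $\psi$ with
\begin{equation}
 D(\phi,\psi)\le\big[2\zeta(3/2)+\sqrt2\big]\frac{\eta}{\sqrt{48}}\le\eta .
\end{equation}
Its Kraus operators are block diagonal by Theorem~\ref{Thrm:exact}.
In a cluster $\lambda_1\ge\dots\ge\lambda_s$ with mean $\bar\lambda$, we have
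$|\lambda_k-\bar\lambda|\le(\gamma/s)\sum_{l=1}^s|k-l|$.
The right-hand side is at most $\gamma(s-1)/2$, and its sum over $k$ is
$\gamma(s^2-1)/3$.
Therefore $\|X-Y\|\le\gamma d/2$ and $D(X,Y)\le\gamma d^2/6$.
This proves part~(a).

For part~(b), take $\phi=\phi_\theta$ with $\theta=16\eta$, and $X=\tilde C$.
By Lemma~\ref{Lem:ring}, $\epsilon_\phi(X)\le\pi^2\theta^2/d$.
The defect is nonzero because $\phi_\theta$ is irreducible.
Every admissible $\psi$ is irreducible too, so $Y$ is a multiple of $I$.
By Eq.~\eqref{E:C_far},
$D(X,Y)\ge d/4\ge d^2\epsilon_\phi(X)/(4\pi^2\theta^2)$, as claimed.
\end{proof}

\begin{remark}
The case $\epsilon_\phi(X)=0$ says that the eigenspaces of any fixed Hermitian
operator block diagonalize the Kraus operators of $\phi$ itself.
Applying this repeatedly gives the structural theorem of Ref.~\cite{LFC}.
\end{remark}

The operation $\phi_\theta$ has $d$ Kraus operators.
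We next show that two are enough to produce almost the same behavior.
Matrices that are uniformly far from reducible ones have long been
known~\cite{HS}.
Here this property has to coexist with a very nearly fixed operator.

\begin{theorem}\label{Thrm:two}
There are constants $c,\theta_0\in(0,1)$ such that the following holds for
infinitely many $d$ and all $0<\theta\le\theta_0$.
There are an equal mixture $\phi$ of two unitaries and a traceless Hermitian
$X$ with
\begin{equation}
 \|X\|=1 , \qquad \|X\|_1\ge\frac d2 , \qquad
 \|\phi(X)-X\|\le\frac{\theta^2\ln d}{c\,d^2} ,
\end{equation}
such that every unital operation $\psi$ with $D(\phi,\psi)\le c\theta$ is
irreducible.
\end{theorem}

\begin{proof}
We use Theorem~1.3 of Pisier~\cite{Pisier}, with both of its parameters equal to
$1/2$.
It provides an integer $k\ge4$ and a constant $\beta>0$ with the following
property.
For every $N\ge1$, there are $n\ge e^{\beta N^2}$ tuples
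$(w_{1,x},\dots,w_{k,x})$ of $N\times N$ unitaries, indexed by
$x\in{\mathbb Z}_n$, such that
\begin{equation}
 \Big\|\frac1k\sum_jw_{j,x}Zw_{j,y}^\dag\Big\|_2\le\frac12\|Z\|_2
 \quad\text{whenever $x\ne y$ or $\Tr Z=0$.} \label{E:Pisier}
\end{equation}
All implied constants below depend only on $k$ and $\beta$.

Let ${\mathcal H}={\mathbb C}^n\otimes{\mathbb C}^N\otimes{\mathbb C}^k$ and
$m=Nk$, so that $d=nm$ and $m^2=\text{O}(\ln d)$.
The operators $G$, $C$, $R$ and $Q_x=|x\rangle\langle x|$ act on the first
factor.
With $w_j=\sum_x|x\rangle\langle x|\otimes w_{j,x}$ and $\nu=e^{2\pi i/k}$,
define the unitaries
\begin{equation}
 U_+=\sum_j\nu^jI\otimes|j\rangle\langle j| , \qquad
 U_-=\frac1{\sqrt k}\sum_{j,l}\nu^{jl}w_j\otimes|j\rangle\langle l| , \qquad
 W_\pm=R^{\pm1}U_\pm .
\end{equation}
Let $\phi_0$ be the equal mixture of $U_\pm$, and $\phi$ that of $W_\pm$.
Take $X=C$.
Since $U_\pm$ commute with every $Q_x$, we have
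$\phi(X)=\frac12(RXR^\dag+R^\dag XR)$.
Eq.~\eqref{E:Taylor} gives
$\|\phi(X)-X\|\le2\pi^2\theta^2/n^2=\text{O}(\theta^2d^{-2}\ln d)$, and
Eq.~\eqref{E:C_far} gives $\|X\|_1\ge d/2$.

We claim that ${\mathcal E}(Z)=\sum_xQ_x\Tr(Q_xZ)/m$ satisfies
\begin{equation}
 \|Z-{\mathcal E}(Z)\|_2\le K\|Z-\phi_0(Z)\|_2 \label{E:gap}
\end{equation}
for all $Z$, with $K=\text{O}(1)$.
Put $s=\max_\pm\|[U_\pm,Z]\|_2$.
The projectors $I\otimes|j\rangle\langle j|$ are polynomials in $U_+$.
Sandwiching $U_-$ between two of them gives a multiple of
$w_j\otimes|j\rangle\langle l|$.
From these we obtain
$I\otimes|j\rangle\langle l|=(w_j\otimes|j\rangle\langle j|)^\dag
(w_j\otimes|j\rangle\langle l|)$, and then $w_j\otimes I$.
All these operators are thus polynomials in $U_\pm$ and $U_\pm^\dag$ that depend
only on $k$.
By the Leibniz rule, their commutators with $Z$ have Hilbert--Schmidt norm
$\text{O}(s)$.
So averaging $Z$ over conjugation by the generalized Pauli operators of
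${\mathbb C}^k$ gives an operator $Z_0\otimes I$ with
$\|Z-Z_0\otimes I\|_2=\text{O}(s)$.
The diagonal blocks $Q_xZ_1Q_x$ of $Z_1=Z_0\otimes I-{\mathcal E}(Z)$ are
traceless.
Applying Eq.~\eqref{E:Pisier} to each block of $Z_1$, we find
\begin{equation}
 \frac12\|Z_1\|_2\le\Big\|Z_1-\frac1k\sum_j(w_j\otimes I)Z_1(w_j\otimes I)^\dag
 \Big\|_2=\text{O}(s) .
\end{equation}
Hence $\|Z-{\mathcal E}(Z)\|_2=\text{O}(s)$.
On the other hand,
\begin{equation}
 s^2\le\sum_\pm\|[U_\pm,Z]\|_2^2
 =4\,\text{Re}\Tr\big[(Z-{\mathcal E}(Z))^\dag(Z-\phi_0(Z))\big] ,
\end{equation}
and Eq.~\eqref{E:gap} follows from the Cauchy--Schwarz inequality.
Both ${\mathcal E}$ and $\phi_0$ commute with right multiplication by $Q_x$.
So Eq.~\eqref{E:gap} also holds for the norm
$\|Z\|_*=m^{-1/2}\max_x\|ZQ_x\|_2$.
This norm is invariant under conjugation by $U_\pm$, and it obeys
$\|Z\|_*\le\|Z\|$ and $\|[G,Z]\|_*\le2\|Z\|_*$.

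Now suppose that $D(\phi,\psi)\le\eta=c\theta$ and that $\psi$ fixes a projector
$P$.
Let $|\Gamma\rangle$ be a maximally entangled state of ${\mathcal H}$ and an
ancilla, and put $|\Gamma_\pm\rangle=W_\pm|\Gamma\rangle$.
For $\theta_0\le1/8$,
\begin{equation}
 |\langle\Gamma_+|\Gamma_-\rangle|=|\Tr(W_+^\dag W_-)|/d
 \le k^{-1/2}+2\theta\le3/4 .
\end{equation}
Lemma~\ref{Lem:tests} with $Z=|\xi\rangle\langle\Gamma|$ shows that
$\sum_\pm[W_\pm,P]|\xi\rangle\langle\Gamma_\pm|$ has norm at most $8\eta$ for
every unit vector $|\xi\rangle$.
Apply this operator to the component of $|\Gamma_\pm\rangle$ orthogonal to
$|\Gamma_\mp\rangle$.
The result is $\|[W_\pm,P]\|=\text{O}(\eta)$.
With $\tau=\eta+\theta^2$, Eq.~\eqref{E:Taylor} then gives
\begin{equation}
 \big\|U_\pm PU_\pm^\dag-P\pm i\theta[G,P]\big\|=\text{O}(\tau) .
 \label{E:first_order}
\end{equation}
Averaging over the sign, we obtain $\|P-\phi_0(P)\|=\text{O}(\tau)$, and hence
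$\|P-{\mathcal E}(P)\|_*=\text{O}(\tau)$.
As $U_+$ commutes with ${\mathcal E}(P)$, Eq.~\eqref{E:first_order} now implies
$\theta\|[G,{\mathcal E}(P)]\|_*=\text{O}(\tau)$.
Write ${\mathcal E}(P)=\sum_xp_xQ_x$ and note that
$\|(P-p_x)Q_x\|_2^2=mp_x(1-p_x)$.
The last two estimates yield
\begin{equation}
 p_x(1-p_x)=\text{O}(\tau^2) , \qquad
 |p_{x+1}-p_x|=\text{O}(\tau/\theta)=\text{O}(c+\theta_0) .
\end{equation}
For small $c$ and $\theta_0$, the $p_x$'s are therefore all near $0$ or all near
$1$.
Passing to $P^\perp$ if necessary, we may assume that every $p_x\le1/2$.
The rank of $P-\phi_0(P)$ is at most $3\Tr P$.
So Eq.~\eqref{E:gap} gives
\begin{equation}
 \tfrac12\Tr P\le\sum_xmp_x(1-p_x)=\|P-{\mathcal E}(P)\|_2^2
 \le3K^2\|P-\phi_0(P)\|^2\Tr P=\text{O}(\tau^2)\Tr P .
\end{equation}
For small enough $c$ and $\theta_0$, this forces $P=0$.
\end{proof}

With a single Kraus operator, we can cluster the spectrum of that operator
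instead of the spectrum of the state.
This removes the dimension from the bound.

\begin{theorem}\label{Thrm:one}
Let $U$ be a unitary and $\rho$ a state with $D(U\rho U^\dag,\rho)\le\epsilon$,
where $0<\epsilon\le1$.
Put $L=\ln\min\{5/\epsilon,9d\}$.
For every integer $M\ge2$, there are a unitary $W$ and a state $\sigma$ with
\begin{equation}
 W\sigma W^\dag=\sigma , \qquad \|U-W\|\le\frac\pi M , \qquad
 D(\rho,\sigma)\le\frac M\pi\,\epsilon L .
\end{equation}
\end{theorem}

\begin{proof}
Let $h=2\pi/M$ and let $f$ be the indicator function of the arc
$\{e^{i\alpha}\colon0\le\alpha<h\}$.
For real $s$, put $U_s=e^{-is}U$ and $P_s=f(U_s)$.
The projectors $P_{s+jh}$ with $0\le j<M$ sum to $I$.
Define
\begin{equation}
 W_s=\sum_je^{i(s+jh+h/2)}P_{s+jh} , \qquad
 \sigma_s=\sum_jP_{s+jh}\,\rho\,P_{s+jh} .
\end{equation}
These operators commute, and $\|U-W_s\|\le h/2$.
Since $\|P\rho P^\perp\|_1=\frac12\|[P,\rho]\|_1$ for any projector $P$,
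\begin{equation}
 D(\rho,\sigma_s)\le\frac14\sum_j\|[P_{s+jh},\rho]\|_1 . \label{E:pinch}
\end{equation}
So it suffices to show that the mean of $\|[P_s,\rho]\|_1$ over some
$h$-periodic set of values of $s$ is at most $4\epsilon L/\pi$.
We write ${\mathbb E}$ for the uniform average over $s\in[0,2\pi)$.

For $|z|<1$, let
\begin{equation}
 J_s(z)=-\frac{d}{dz}[\ln(I-zU_s),\rho]=(I-zU_s)^{-1}[U_s,\rho](I-zU_s)^{-1} .
\end{equation}
For a unit vector $|u\rangle$, the squared norm of $(I-zU_s)^{-1}|u\rangle$ is a
convex combination of the numbers $|1-ze^{i(\alpha_l-s)}|^{-2}$, where the
$\alpha_l$'s are the eigenphases of $U$.
The weights do not depend on $s$, and the same holds for the adjoint of
$(I-zU_s)^{-1}$.
Insert the singular value decomposition of $[U,\rho]$, whose trace norm is at
most $2\epsilon$, and apply the Cauchy--Schwarz inequality to each rank-one
term.
This gives
\begin{equation}
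 {\mathbb E}\|J_s(z)\|_1\le\frac{2\epsilon}{2\pi}\int_{-\pi}^{\pi}
 \frac{d\alpha}{|1-ze^{i\alpha}|^2}=\frac{2\epsilon}{1-|z|^2} . \label{E:J}
\end{equation}

The Fourier coefficients of $f$ are $\hat f_l=(1-e^{-ilh})/(2\pi il)$ for
$l\ne0$.
For $r=e^{-\delta}$ with $\delta>0$, the Poisson mean of $f$ is
\begin{equation}
 f_r(e^{i\alpha})=\sum_lr^{|l|}\hat f_le^{il\alpha}
 =\frac h{2\pi}+\frac1\pi\,\text{Im}\big[\ln(1-re^{-ih}e^{i\alpha})
 -\ln(1-re^{i\alpha})\big] . \label{E:Poisson}
\end{equation}
As $\rho$ is Hermitian, $\|[\text{Im}\,Z,\rho]\|_1\le\|[Z,\rho]\|_1$ for every
$Z$.
Therefore $\|[f_r(U_s),\rho]\|_1\le\pi^{-1}\int\|J_s(z)\|_1|dz|$ along any path
from $re^{-ih}$ to $r$ in the open unit disk.
Choose the geodesic of the hyperbolic metric $|dz|/(1-|z|^2)$.
Its length is $\arsinh[\sin(h/2)/\sinh\delta]$.
Since $\arsinh y\le\ln(1+2y)$ for $y\ge0$, Eq.~\eqref{E:J} yields
\begin{equation}
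 {\mathbb E}\|[f_r(U_s),\rho]\|_1\le\frac{2\epsilon}\pi
 \ln\Big(1+\frac{\min\{2,h\}}\delta\Big) . \label{E:smooth}
\end{equation}
We estimate the remainder $g=f-f_r$ in two ways.

First, by Parseval's identity, the mean of $g^2$ on the unit circle is at most
$2\pi^{-2}\sum_{l\ge1}\min\{\delta,1/l\}^2\le4\delta/\pi^2$.
Moreover, $\|[g(U_s),\rho]\|_1\le2(\Tr[\rho\,g(U_s)^2])^{1/2}$.
Hence ${\mathbb E}\|[g(U_s),\rho]\|_1\le4\sqrt\delta/\pi$.
Taking $\delta=\epsilon^2$, we get
\begin{equation}
 {\mathbb E}\|[P_s,\rho]\|_1\le\frac{2\epsilon}\pi\ln\frac3{\epsilon^2}
 +\frac{4\epsilon}\pi\le\frac{4\epsilon}\pi\ln\frac5\epsilon .
\end{equation}

Second, take $\delta=h/(4d)$.
Call $s$ good if every $s+jh$ is at angular distance at least $\delta$ from
every eigenphase of $U$.
The good set is $h$-periodic and has probability at least $1-2d\delta/h=1/2$.
For good $s$, we have $f_t(U_s)\to P_s$ as $t\uparrow1$.
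So Eq.~\eqref{E:Poisson} gives
\begin{equation}
 \|[g(U_s),\rho]\|_1\le\frac1\pi\int_r^1
 \big(\|J_s(t)\|_1+\|J_{s+h}(t)\|_1\big)\,dt .
\end{equation}
Restricting to good $s$ removes the range $|\alpha|<\delta$ from the integral in
Eq.~\eqref{E:J}.
Thus
\begin{equation}
 {\mathbb E}\big[1_{\text{good}}\|J_s(t)\|_1\big]
 \le\frac{2\epsilon}\pi\int_\delta^\pi\frac{d\alpha}{4t\sin^2(\alpha/2)}
 \le\frac{2\epsilon}{\pi t\delta} .
\end{equation}
Since $\int_r^1dt/t=\delta$, it follows that
${\mathbb E}[1_{\text{good}}\|[g(U_s),\rho]\|_1]\le4\epsilon/\pi^2$.
Combining this with Eq.~\eqref{E:smooth}, the mean of $\|[P_s,\rho]\|_1$ over
the good set is at most
\begin{equation}
 \frac{4\epsilon}\pi\Big[\ln(1+4d)+\frac2\pi\Big]
 \le\frac{4\epsilon}\pi\ln(9d) ,
\end{equation}
where we used $d\ge2$.
The better of the two estimates proves the theorem.
\end{proof}

\begin{remark}
Averaging over a spectral threshold is an idea of Connes~\cite{Connes}, who used
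it in the Hilbert--Schmidt norm.
The factorization of commutators behind Eq.~\eqref{E:J} is in the spirit of
Peller's work on functions of unitary operators~\cite{Peller}.
\end{remark}

\section{Applications of the stable structural theorem in quantum information
processing}
\label{Sec:applications}

We give two applications.
The first determines how well an approximately fixed state can be made exactly
fixed.
The second does the same for approximately preserved measurement statistics.
In this Section, $0<\epsilon\le1$.

For a class ${\mathfrak C}$ of operations in dimension $d$, define
\begin{equation}
 F_{\mathfrak C}(d,\epsilon)=
 \sup_{\substack{\phi\in{\mathfrak C},\ \rho\\ D(\phi(\rho),\rho)\le\epsilon}}\
 \inf_{\substack{\psi\in{\mathfrak C},\ \sigma\\ \psi(\sigma)=\sigma}}
 \max\{D(\rho,\sigma),D(\phi,\psi)\} ,
\end{equation}
where $\rho$ and $\sigma$ are states.
This is the quantity bounded in the table of Sec.~\ref{Sec:intro}.

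\begin{theorem}\label{Thrm:states}
(a)~If ${\mathfrak C}$ consists of all unital operations, or of all mixtures of
unitaries, then for every $d\ge2$,
\begin{equation}
 \tfrac1{24}\min\{1,(d^2\epsilon)^{1/3}\}\le F_{\mathfrak C}(d,\epsilon)
 \le\min\{1,2(d^2\epsilon)^{1/3}\} .
\end{equation}

\noindent(b)~For mixtures of two unitaries, the same upper bound holds.
In addition, there is a universal $c'>0$ such that
$F_{\mathfrak C}(d,\epsilon)\ge c'\min\{1,(d^2\epsilon/\ln d)^{1/3}\}$ for
infinitely many $d$ and all $\epsilon$.

\noindent(c)~For unitary operations and every $d\ge2$,
\begin{equation}
 \tfrac15\sqrt\epsilon\le F_{\mathfrak C}(d,\epsilon)
 \le\tfrac43\sqrt{\epsilon\ln\min\{5/\epsilon,9d\}} .
\end{equation}
\end{theorem}

\begin{proof}
The choice $\psi=\phi$ and $\sigma=I/d$ shows that $F_{\mathfrak C}\le1$ in all
cases.
For the other upper bound in parts~(a) and~(b), apply Theorem~\ref{Thrm:main}(a)
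with $X=\rho$ and $\eta=2(d^2\epsilon)^{1/3}$.
Then $Y$ is a state and $D(\rho,Y)\le8d^2\epsilon/\eta^2=\eta$.

For the lower bound in part~(a), let $t=\min\{1,(d^2\epsilon)^{1/3}\}$,
$\theta=2t/3$ and $a=t/6$.
By Lemma~\ref{Lem:ring}, the state $\rho=(I+a\tilde C)/d$ obeys
$D(\phi_\theta(\rho),\rho)\le\pi^2a\theta^2/d^2\le\epsilon$.
Suppose that a unital $\psi$ fixes a state $\sigma$.
Either $D(\phi_\theta,\psi)>\theta/16=t/24$, or $\psi$ is irreducible.
In the latter case $\sigma=I/d$, and $D(\rho,\sigma)\ge a/4=t/24$ by
Eq.~\eqref{E:C_far}.
The lower bound in part~(b) follows in the same way from Theorem~\ref{Thrm:two},
with $\rho=(I+\theta X)/d$ and
$\theta=\min\{\theta_0,(2cd^2\epsilon/\ln d)^{1/3}\}$.

For the upper bound in part~(c), we may assume that $\epsilon L\le1$.
Apply Theorem~\ref{Thrm:one} with $M=\lceil\pi/\sqrt{\epsilon L}\,\rceil$.
By Eq.~\eqref{E:Stinespring}, the operation changes by at most
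$\sqrt{\epsilon L}$.
The state changes by at most
$(1+1/\pi)\sqrt{\epsilon L}\le\frac43\sqrt{\epsilon L}$.

For the lower bound in part~(c), let $\Pi$ project onto a two-dimensional
subspace.
Let $\Sigma_1$ and $\Sigma_3$ be the Pauli $x$ and $z$ operators on it, extended
by zero.
With $\theta=\sqrt\epsilon$, take $U=e^{i\theta\Sigma_1}$ and
$\rho=(\Pi+\theta\Sigma_3)/2$.
Then $\|[U,\rho]\|_1=2\theta\sin\theta\le2\epsilon$.
Suppose that a unitary $W$ commutes with a state $\sigma$ and that both
distances are at most $\theta/5$.
The distance between two unitary operations, when less than $1$, equals
$\sin\alpha$, where $2\alpha<\pi$ is the length of the shortest arc containing
the spectrum of $U^\dag W$~\cite{Watrous}.
After adjusting the phase of $W$, we thus have
$\|U-W\|\le2\sin(\alpha/2)\le\sqrt2\,\theta/5$.
Since $\Pi[W,\Pi]\Pi=0$ and $[W,\sigma]=0$,
\begin{equation}
 [U,\rho]=\Pi\big([U-W,\rho-\Pi/2]+[W-I,\rho-\sigma]\big)\Pi .
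\end{equation}
Taking trace norms gives
$2\theta\sin\theta\le\frac{2\sqrt2}5\theta^2
+\frac45\big(1+\frac{\sqrt2}5\big)\theta^2<1.6\,\theta^2$.
This is impossible, because $\sin\theta\ge0.84\,\theta$ for $0<\theta\le1$.
\end{proof}

\begin{remark}
If $\rho$ has rank $r$, the upper bound in parts~(a) and~(b) can be replaced by
$4(r^2\epsilon)^{1/3}$, whatever the value of $d$.
Indeed, in the proof of Theorem~\ref{Thrm:main}, suppose that the cluster
containing the eigenvalue $0$ has $r_0$ nonzero eigenvalues.
Its contribution to $D(\rho,Y)$ is at most its total weight, which is at most
$\gamma r_0(r_0+1)/2\le\gamma r_0^2$.
The other clusters contribute at most $\gamma(r-r_0)^2/6$.
Hence $D(\rho,Y)\le48r^2\epsilon/\eta^2$.
\end{remark}

We turn to the condition of Lee \emph{et al.} for the preservation of
measurement statistics.
Its stability depends strongly on whether the measurement is projective.

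\begin{theorem}\label{Thrm:measurement}
Let $\phi$ be a unital operation.

\noindent(a)~Let $\{\Pi_k\}$ be a projective measurement such that
$\frac12\sum_k|\Tr[\Pi_k(\phi(\rho)-\rho)]|\le\epsilon$ for all states $\rho$.
Then some unital operation $\psi$ with $D(\phi,\psi)\le3\sqrt\epsilon$ preserves
the statistics of the same measurement exactly.
In every dimension, there are examples that require
$D(\phi,\psi)>\sqrt\epsilon/16$.

\noindent(b)~Let $\{E,I-E\}$ be a two-outcome measurement such that
$|\Tr[E(\phi(\rho)-\rho)]|\le\epsilon$ for all states $\rho$.
Then there are a measurement $\{E',I-E'\}$ and a unital operation $\psi$ that
preserves its statistics exactly, with
\begin{equation}
 \max\{\|E-E'\|,D(\phi,\psi)\}\le(12\,d^2\epsilon)^{1/3} .
\end{equation}
In every dimension, there are examples for which this maximum cannot be made
smaller than $\frac1{24}\min\{1,(d^2\epsilon)^{1/3}\}$.
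\end{theorem}

\begin{proof}
Note that $\psi$ preserves the statistics of a measurement operator exactly
when $\psi^\dag$ fixes that operator.

In part~(a), let $P$ be the sum of any subset of the $\Pi_k$'s.
The hypothesis gives $\|\phi^\dag(P)-P\|\le\epsilon$, and so
\begin{equation}
 \|(P^\perp\otimes I)VP\|^2=\|P\phi^\dag(P^\perp)P\|\le\epsilon .
\end{equation}
We apply Lemma~\ref{Lem:rounding} to the $\Pi_k$'s.
The last inequality shows that $\mu\le\epsilon$.
A uniformly random subset separates two distinct outcomes with probability
$1/2$.
Hence $V-V'$ is twice the average over all subsets of
$(P^\perp\otimes I)VP+(P\otimes I)VP^\perp$.
The two terms have orthogonal supports and orthogonal ranges, so their sum has
norm at most $\sqrt\epsilon$.
Thus $\|V-V'\|\le2\sqrt\epsilon$ and $D(\phi,\psi)\le3\sqrt\epsilon$.

For the example, take $\phi_\theta$ with $\theta=\sqrt\epsilon$ and measure in
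the basis $\{|x\rangle\}$.
For a diagonal projector $P$, the commutator $[G,P]$ has zero diagonal and norm
at most $1$.
So Eq.~\eqref{E:Taylor} gives $\|\phi_\theta^\dag(P)-P\|\le\theta^2$, which
verifies the hypothesis.
A unital operation that preserves these statistics is reducible, and
Lemma~\ref{Lem:ring} gives the lower bound.

In part~(b), the hypothesis says that $\|\phi^\dag(E)-E\|\le\epsilon$.
Hence $\epsilon_\phi(E)\le d\epsilon/2$.
Apply Theorem~\ref{Thrm:main}(a) with $X=E$ and $\eta=(12d^2\epsilon)^{1/3}$.
Then $E'=Y$ satisfies $0\le E'\le I$ and
$\|E-E'\|\le12d^2\epsilon/\eta^2=\eta$.

For the example, take $\phi_\theta$ and $E=(I+aC)/2$, with $t$, $\theta$ and $a$
as in the proof of Theorem~\ref{Thrm:states}(a).
Lemma~\ref{Lem:ring} gives
$\|\phi_\theta^\dag(E)-E\|\le\pi^2a\theta^2/d^2\le\epsilon$.
Either $D(\phi_\theta,\psi)>t/24$, or $E'$ is a multiple of $I$.
In the latter case, Eq.~\eqref{E:C_far} gives $\|E-E'\|\ge a/4=t/24$.
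\end{proof}

\section{Discussions}\label{Sec:discussions}

We have shown that the block structure of a unital quantum operation is stable
and have found the optimal rate.
In the worst case, the change in the state times the square of the change in
the operation is of order $d^2\epsilon$.
Consequently, an approximate fixed point equation guarantees a nearby exact one
precisely in the regime $\epsilon\ll d^{-2}$.
The ring example explains both exponents.
The factor $d^2$ is the time needed to diffuse around a ring of $d$ sites.
The square appears because the defect measures a transition probability, while
the diamond distance can detect the transition amplitude.

Two logarithmic gaps remain.
For unitary operations, we do not know whether the factor $\sqrt L$ in
Theorem~\ref{Thrm:states}(c) can be removed.
Doing so would give a sharp analog of Lin's theorem with one matrix measured in
the operator norm and the other in the trace norm.
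For mixtures of two unitaries, our bounds differ by a factor of order
$(\ln d)^{1/3}$.
Finally, the decomposition in Theorem~\ref{Thrm:main} is adapted to one operator
$X$.
We have not treated several non-commuting states or measurement operators at
once.

\end{document}
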